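\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\forest}{\mathfrak{F}}

\title{Translation symmetry breaking for non-Abelian\\ lattice gauge theories at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

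\begin{abstract}
For lattice gauge theories at weak coupling in dimension $d\geq4$, we construct Gibbs measures that carry a rigid sheet of flux, and deduce that there are infinitely many extremal Gibbs measures. The gauge group may be any nontrivial finite group, or a disconnected Lie group such as $\mathrm{O}(3)$. For finite groups we also prove that exactly one Gibbs measure is periodic. This extends to non-Abelian groups two theorems proved by Borgs in 1984.
\end{abstract}

\section{Introduction}

A lattice gauge theory, in the form given by Wilson \cite{W}, assigns random elements of a compact group $G$ to the edges of $\Z^d$, and favors assignments whose product around each unit square is close to the identity. As for any model of statistical mechanics, one of the first things to ask is how many infinite volume states it has. At strong coupling there is only one, by a high temperature expansion \cite{OS}. At weak coupling, which is the regime relevant to continuum limits, much less is known. The survey \cite[Section 2]{Ch} notes that above two dimensions even the uniqueness of the limit with free boundary conditions is open in general.

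For finite Abelian groups, Borgs \cite{Bo} proved two theorems. At weak coupling there is only one translation invariant Gibbs measure. In four dimensions there is nevertheless a Gibbs measure that is not translation invariant. It contains an infinite two dimensional sheet of magnetic flux which stays in a fixed position, much as Dobrushin's interface does in the three dimensional Ising model \cite{Do}. Borgs also pointed out that the weak coupling expansion for Abelian groups does not carry over to non-Abelian ones \cite[Section 7]{Bo}. To our knowledge, neither theorem has since been established for general finite groups.

In this paper we prove both theorems for all finite groups and all $d\geq4$. The construction of flux sheets uses no expansion and no decay of correlations. For that reason it also applies to some non-Abelian Lie groups, where such tools are not available at weak coupling. In particular, four dimensional $\mathrm{O}(3)$ lattice gauge theory with Wilson's action has infinitely many extremal Gibbs measures.

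\subsection{Previous work}

Weak coupling expansions for finite Abelian groups are developed in \cite{Se}. Szlach\'anyi and Vecserny\'es \cite{SzV} observed that non-Abelian defects interact through their linking, and outlined an expansion in terms of knots. Cao \cite{Cao} computed Wilson loop expectations for general finite groups. Exponential decay of correlations was proved by exchanging parts of two independent samples, by Forsstr\"om \cite{Fo} for finite Abelian groups and by Adhikari and Cao \cite{AC} for all finite groups. These papers do not classify Gibbs measures. Recent uniqueness results in other regimes include those of Shen \cite{Sh} for anisotropic couplings and of Hansen and Klausen \cite{HK} for $\Z_2$ theories of codimension one.

We use several ideas from earlier work. Shlosman and Vignaud \cite{SV} proved rigidity of interfaces in spin systems by applying chessboard estimates to whole columns, and we do the same. The fact that a non-Abelian defect can be split off along the simply connected boundary of a box is used in \cite{Cao,AC}. Our decomposition into islands is the one of \cite{DRS}, which goes back to G\'acs \cite{Ga}. Multiscale counting bounds like ours appear in \cite{FS,Cao}. The uniqueness proof combines a version of the swapping argument of \cite{AC} with the observation of Biskup and Koteck\'y \cite{BK} that chessboard bounds constrain every translation invariant Gibbs measure.

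\subsection{The obstacles in the non-Abelian case}

The standard proof of rigidity removes a step of the sheet, translates the part of the sheet inside the step, and estimates the effect on the surrounding defects by a cluster expansion. For finite non-Abelian groups, disjoint defects do not have independent weights, so this estimate becomes delicate. For a group such as $\mathrm{O}(3)$, it would require control of four dimensional Yang--Mills theory at long distances.

Chessboard estimates need no such control, but they work best on a torus. A flux that is not central in $G$ cannot be forced into a torus by the usual twist of the action. Fixed boundary values do force a sheet, but the sheet may then stick to the boundary and disappear in the limit. We therefore keep the ordinary torus, and introduce a weight that rewards two widely separated sheets of opposite flux. The weight is strong enough to pay for the sheets. At the same time its dependence on any one edge tends to zero, so that it leaves no trace in the limiting conditional distributions.

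\subsection{Definitions and notation}

Fix $d\geq4$, a compact Lie group $G$ (finite groups are allowed), and a faithful unitary representation $\rho$ of $G$ with character $\chi$. Let
\[ s(g):=\operatorname{Re}(\chi(1)-\chi(g))=\tfrac12\|\rho(g)-I\|_{\mathrm{HS}}^2 . \]
A configuration $\sigma$ assigns $\sigma_{xx'}\in G$ to each oriented edge, with $\sigma_{x'x}=\sigma_{xx'}^{-1}$. A plaquette is a unit square with vertices $x$, $x+e_i$, $x+e_i+e_j$, $x+e_j$, where $i<j$. We write $\sigma_p$ for the product of $\sigma$ around the plaquette $p$ in this order. The Wilson action is $H(\sigma):=\sum_p s(\sigma_p)$.

A probability measure on configurations of $\Z^d$ is a \emph{Gibbs measure} at inverse coupling $\beta$ if, for every finite edge set $\Lambda$, the conditional law of $\sigma|_\Lambda$ given the other edges has density proportional to $\exp(-\beta\sum_p s(\sigma_p))$ with respect to Haar measure. Here the sum is over plaquettes with an edge in $\Lambda$. A measure is \emph{periodic} if it is invariant under a finite index subgroup of the translations.

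Let $G_0$ be the identity component of $G$, let $\Gamma:=G/G_0$, and denote the quotient map by $g\mapsto\bar g$. Thus $\Gamma$ is finite, and $\Gamma=G$ when $G$ is finite. For $a\in\Gamma$, put
\[ \Delta(a):=\min\{s(g):\bar g=a\},\qquad \Delta_*:=\min_{a\neq1}\Delta(a)>0 . \]
The function $\Delta$ is invariant under conjugation and inversion.

\begin{defn}
An element $c\in\Gamma\setminus\{1\}$ is \emph{stable} if $\Delta(c)<\Delta(c_1)+\dots+\Delta(c_k)$ whenever $c=c_1\cdots c_k$ with $k\geq2$ and all $c_i\neq1$. It is \emph{inner} if $c=\bar g$ for some $g$ that commutes with $G_0$.
\end{defn}

Write points of $\Z^d$ as $(z,y)$ with $z\in\Z^2$ and $y\in\Z^{d-2}$. Let $\Pi$ be the set of plaquettes $[0,1]^2\times\{y\}$. Given $c$, we say that a plaquette $p$ is \emph{correct} in $\sigma$ if either $p\in\Pi$ and $\bs_p$ is conjugate to $c$, or $p\notin\Pi$ and $\bs_p=1$.

\begin{theorem}\label{thm:sheet}
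Let $c$ be stable and inner. There are $\beta_0,\kappa>0$ such that for every $\beta\geq\beta_0$ there is a Gibbs measure $\mu$, invariant under translations by $\{0\}\times\Z^{d-2}$, with
\[ \mu(p\text{ is correct})\geq1-e^{-\kappa\beta}\quad\text{for every plaquette $p$ of $\Z^d$.} \]
\end{theorem}

\begin{cor}\label{cor:many}
Let $G$ be a nontrivial finite group, or $\mathrm{O}(N)$ with $N$ odd, or any disconnected compact Lie group that acts on $G_0$ by inner automorphisms of $G_0$. For all large $\beta$ there is a Gibbs measure that is not periodic, and there are infinitely many extremal Gibbs measures.
\end{cor}

\begin{theorem}\label{thm:unique}
Let $G$ be finite. For all large $\beta$ there is exactly one periodic Gibbs measure.
\end{theorem}

\begin{remark}
For finite groups every $c\neq1$ is inner, and stability is necessary up to ties: Theorem \ref{thm:sheet} fails if $c$ has a factorization of strictly smaller cost (Appendix \ref{app:sharp}). Our results do not cover connected groups, or $\mathrm{O}(N)$ with $N$ even.
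\end{remark}

Here is the idea of the proof of Theorem \ref{thm:sheet}. Cut a large torus into $n$ two dimensional slices. We give weight $1$ to a slice that shows two vortices at prescribed distant positions, together with sparse noise. The weight decreases slowly with the Hamming distance from such slices, until it reaches a small constant. Inserting two flat sheets shows that the total weighted mass is at least about $e^{-2\beta\Delta(c)n}$. On the other hand, if something goes wrong in every column of neighboring slices, then of order $n$ further plaquettes or slices must be paid for. The chessboard estimate turns this comparison into a Peierls bound for the position of the first sheet. We then move the origin to that position and pass to the limit.

Section \ref{sec:general} carries out the last two steps, assuming that a suitable weight exists. Section \ref{sec:islands} explains what sparse noise means. The weight is constructed in Section \ref{sec:weight} and estimated in Section \ref{sec:bounds}. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique}.

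\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that depend only on $d,G,\rho,c$; any further dependence is shown by a subscript. Distances are in the $\ell^\infty$ norm $|\cdot|$, and distances to a plaquette are measured from its center. For a $\Gamma$-valued configuration $\tau$, let $\supp\tau:=\{p:\tau_p\neq1\}$. These plaquettes are called \emph{frustrated}, and $\tau$ is \emph{flat} if there are none. We put $\supp\sigma:=\supp\bs$.

We need three standard facts, valid for configurations with values in any group.
\begin{enumerate}
\item[(T1)] The plaquettes of a lattice box form a simply connected complex, as do those in the boundary of a $d$ dimensional cube. On such a complex, the product of $\tau$ around a loop is a product of conjugates of the $\tau_p^{\pm1}$, with a number of factors that does not depend on $\tau$. In particular, a flat configuration on it has the form $\tau_{xx'}=h_xh_{x'}^{-1}$.
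\item[(T2)] In $\Z^2$, the product of $\tau$ counterclockwise around a simple circuit is a product of conjugates of the enclosed $\tau_p$, each occurring once.
\item[(T3)] A three dimensional unit cube cannot have exactly one frustrated face.
\end{enumerate}

A gauge transformation acts by $(h\cdot\sigma)_{xx'}=h_x\sigma_{xx'}h_{x'}^{-1}$, where $h_x=1$ for all but finitely many $x$. It preserves the action and Haar measure, and hence every Gibbs measure. Gauge transformations act transitively on the possible values of $\bs$ on a finite forest. This gives the following lemma.

\begin{lemma}\label{lem:forest}
Let $\lambda$ be a finite gauge invariant measure, let $\forest$ be a finite forest with $|\forest|$ edges, and let $\omega\in\Gamma^\forest$. Then $\lambda(\bs=\omega\text{ on }\forest)$ is $|\Gamma|^{-|\forest|}$ times the total mass of $\lambda$.
\end{lemma}

Let $\T:=(\Z/L\Z)^d$, where $L\geq4$ is a power of two. Let $\nu$ be the probability measure on configurations of $\T$ with density proportional to $e^{-\beta H}$. We write $\nu(F;A)$ for the integral of $F$ over the event $A$.

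The reflection $x_i\mapsto2a-x_i$, with $a\in\Z/L\Z$, fixes two hyperplanes. Given the edges in these hyperplanes, the two halves of $\T$ are independent under $\nu$, and their laws are mirror images. So $\nu$ is reflection positive. For a set $I$ of coordinate directions and $t\in(\Z/L\Z)^I$, the \emph{block} $t$ is the subgraph induced by $\{x:x_i\in\{t_i,t_i+1\}\text{ for }i\in I\}$.

\begin{lemma}[Chessboard estimate \cite{FILS,Bi}]\label{lem:chess}
Let $\lambda$ be a probability measure that is translation invariant and reflection positive in the directions $I$. For an event $A$ determined by one block, let $A^*$ be the intersection of its $L^{|I|}$ copies, one in each block, obtained by successive reflections. If $A_1,\dots,A_k$ are determined by distinct blocks, then
\[ \lambda(A_1\cap\dots\cap A_k)\leq\prod_{i=1}^k\lambda(A_i^*)^{1/L^{|I|}} . \]
\end{lemma}

\begin{lemma}\label{lem:cost}
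For $\beta\geq2$, any plaquette set $P$, and any numbers $t_p\geq0$,
\[ \nu\big(s(\sigma_p)\geq t_p\text{ for all }p\in P\big)\leq\beta^{C|P|}\exp\Big(-\beta\sum_{p\in P}t_p\Big). \]
In particular, $\nu(P\subseteq\supp\sigma)\leq\varepsilon^{|P|}$, where $\varepsilon:=\beta^Ce^{-\beta\Delta_*}$.
\end{lemma}
\begin{proof}
The set $\{s\leq1/\beta\}$ has Haar measure at least $\beta^{-C}$. If all edges take values in it, then $s(\sigma_p)\leq16/\beta$ for all $p$. So the partition function is at least $\beta^{-CL^d}$.

For a $d$ dimensional unit cube $Q$, let $t_Q$ be the sum of $t_p$ over those $p\in P$ that lie in $Q$, and let $A_Q:=\{\sum_{p\subseteq Q}s(\sigma_p)\geq t_Q\}$. Each plaquette lies in $2^{d-2}$ unit cubes, so $H\geq2^{2-d}t_QL^d$ on $A_Q^*$. Therefore $\nu(A_Q^*)^{1/L^d}\leq\beta^C\exp(-2^{2-d}\beta t_Q)$. Apply Lemma \ref{lem:chess} to the at most $2^{d-2}|P|$ cubes that contain a plaquette of $P$, and use $\sum_Qt_Q=2^{d-2}\sum_pt_p$.
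\end{proof}

\section{A general pinning argument}\label{sec:general}

In this section we reduce Theorem \ref{thm:sheet} to a statement about the torus. Let $J$ be a large integer, and put
\[ r_j:=128^j,\qquad \ell:=r_J^2,\qquad L:=r_J^4,\qquad n:=L^{d-2}. \]
The \emph{slice} $y$ is the two dimensional torus $(\Z/L\Z)^2\times\{y\}$, and $\bs^y$ is the restriction of $\bs$ to it. We label the plaquettes of a slice by their lower left corners, and define
\[ W:=\{w\in\Z^2:|w|\leq\ell/8\},\qquad W':=W+(\ell,0). \]
Let $\theta_w\sigma$ be the translate of $\sigma$ that moves $(w,0)$ to the origin. The $n$ blocks for $I=\{3,\dots,d\}$ are called \emph{columns}.

\begin{defn}
Let $X$ be a map from $\Gamma$-valued configurations of a slice to $W\cup\{*\}$, and let $v\in\Z^2$. The column $t$ is \emph{$v$-good} if there is $w\in W$ such that $X(\bs^y)=w$ for all slices $y$ of the column, and all plaquettes of the unit cube $(v,t)+[0,1]^d$ are correct in $\theta_w\sigma$.
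\end{defn}

The value of $X$ should be read as the position of the sheet in the slice, with $*$ meaning that it has no clear position.

\begin{prop}\label{prop:main}
Let $c$ be stable and inner. There is $\kappa_0>0$ such that for every large $\beta$ and all large $J$, there are a map $X$ as above and a positive weight $F(\sigma)=\prod_yf(\bs^y)$ with the following properties.
\begin{enumerate}
\item Changing one edge changes $\log F$ by at most $C\beta/J$.
\item For each fixed $v\in\Z^2$ and all large $J$,
\[ \nu(F;\text{no column is $v$-good})\leq e^{-\kappa_0\beta n}\,\nu(F). \]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sheet}]
Let $\lambda:=F\nu/\nu(F)$ and $q:=e^{-\kappa_0\beta}$. Since $F$ is a product over slices, $\lambda$ is translation invariant and reflection positive in the directions $3,\dots,d$, for the same reason as $\nu$. Fix $v$, take $J$ large, and call a column bad if it is not $v$-good. Reflections permute the events that the various columns are bad. By Lemma \ref{lem:chess}, any $k$ given columns are all bad with $\lambda$-probability at most $q^k$.

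We claim that for any columns $t,t'$,
\begin{equation}\label{eq:peierls}
\lambda(\text{no nearest neighbor path of $v$-good columns joins $t$ to $t'$})\leq Cq.
\end{equation}
Identify the columns with $\{0,\dots,L-1\}^{d-2}$, and recall that $d-2\geq2$. If $t,t'$ are good but are not joined in this box, then they are separated in it by a set of bad columns that is connected for $\ell^\infty$ adjacency \cite{Ti}. If this set has $k$ elements, then it comes within distance $k$ of $t$ or $t'$. Indeed, this is trivial for $k\geq L$, and for $k<L$ the complement of its bounding box is connected. There are at most $C^k$ such sets. Summing $(Cq)^k$ gives \eqref{eq:peierls}.

Let $N_w$ be the number of slices with $X(\bs^y)=w$, and let $a:=\sum_{w\in W}\lambda(N_w/n)\geq1-q$. Define a probability measure by
\[ \mu_J(\varphi):=\frac1a\sum_{w\in W}\lambda\Big(\frac{N_w}{n}\,\varphi\circ\theta_w\Big). \]
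Let $\mu$ be a subsequential local weak limit of $\mu_J$. It is invariant under $\{0\}\times\Z^{d-2}$.

Let $p$ be a plaquette of the cube $(v,t)+[0,1]^d$. Neighboring columns share a slice, so $w$ is constant along a path of $v$-good columns. Hence, if such a path joins $t$ to a column containing the slice $y$, then $p$ is correct in $\theta_w\sigma$ for $w=X(\bs^y)$. Averaging \eqref{eq:peierls} over $y$ gives $\mu_J(p\text{ is not correct})\leq Cq/a$. This event is both open and closed, so the bound passes to $\mu$. It gives the stated estimate with $\kappa=\kappa_0/2$.

It remains to show that $\mu$ is a Gibbs measure. Let $\Lambda$ be a finite edge set and let $\varphi$ be local and continuous. Let $\psi$ be $\varphi$ minus its average under the Gibbs conditional law on $\Lambda$. Then $\psi$ is local and continuous, and we must show that $\mu(\psi)=0$. For $w\in W$, let $F^\circ$ and $N_w^\circ$ be the values of $F$ and $N_w$ after the edges of $\Lambda+(w,0)$ are set to $1$. These do not depend on those edges, so $\nu(F^\circ N_w^\circ\,\psi\circ\theta_w)=0$ for large $J$. With $\gamma:=\exp(C\beta|\Lambda|/J)$, we have
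\[ |FN_w-F^\circ N_w^\circ|\leq(\gamma-1)FN_w+\gamma|\Lambda|F . \]
Consequently
\[ |\mu_J(\psi)|\leq\|\psi\|_\infty\Big(\gamma-1+\frac{\gamma|\Lambda||W|}{an}\Big). \]
This tends to zero as $J\to\infty$, because $\gamma\to1$ and $|W|/n\leq1/L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
For these groups every $c\neq1$ is inner; for $\mathrm{O}(N)$, use $g=-I$. Any $c$ with $\Delta(c)=\Delta_*$ is stable. For large $\beta$, the translates of $\mu$ by $\Z^2\times\{0\}$ are at total variation distance at least $1/2$ from one another. So $\mu$ is not periodic. Every Gibbs measure is a mixture of extremal ones \cite[Chapter 7]{Ge}. If there were only finitely many of these, then the set of Gibbs measures would be compact in total variation, and it could not contain all these translates.
\end{proof}

The next three sections prove Proposition \ref{prop:main}.

\section{Island decomposition}\label{sec:islands}

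In this section we split a set of plaquettes into a part that can be erased by local changes and a part that has few possible shapes. We work in $\T$ or in $\Z^d$, and the distance to the empty set is infinite.

\begin{defn}
A \emph{$j$-island} of a finite plaquette set $S$ is a nonempty $I\subseteq S$ with $\diam I\leq r_j$ and $\dist(I,S\setminus I)>r_{j+1}$. Put $S_0:=S$, and for $j<J$ obtain $S_{j+1}$ by removing all $j$-islands from $S_j$. A set is \emph{$j$-perfect} if it has no $i$-island for any $i<j$.
\end{defn}

Distinct $j$-islands of a set are disjoint, and so are more than $r_{j+1}$ apart.

\begin{lemma}\label{lem:perfect}
The set $S_j$ and each of its $j$-islands are $j$-perfect.
\end{lemma}
\begin{proof}
Suppose that $I$ is an $i$-island of $S_j$ with $i<j$. Each plaquette of $S_i\setminus S_j$ was removed in an island of level at least $i$ while $I$ was still present. So it is more than $r_{i+1}$ from $I$. Then $I$ is an $i$-island of $S_i$ and should have been removed, a contradiction. Finally, an $i$-island of a $j$-island of $S_j$ would be an $i$-island of $S_j$.
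\end{proof}

The following bound is proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
Let $0\leq j\leq J$. A nonempty $j$-perfect set has at least $2^{\lfloor j/3\rfloor}$ elements. A set of at most $r_{j+1}^{5d}$ plaquettes has at most $C^k$ subsets of size $k$ that are $j$-perfect.
\end{lemma}

Note that the lemma applies with $j=J$ to the set of all plaquettes of $\T$.

\begin{defn}
A \emph{sparse family} is a finite collection of closed lattice cubes, each having a level $0\leq j<J$, such that cubes of level $j$ have side $6r_j$ and are at least $100r_j$ apart. The family \emph{avoids} a plaquette $p$ if each cube of level $j$ is at least $100r_j$ from $p$. An edge is \emph{covered} if it lies in some cube of the family but not in the boundary of that cube. A \emph{cluster} is a connected component of the union of the cubes. We use the same terms for squares in a slice.
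\end{defn}

If an edge is covered by a cube, then all plaquettes containing the edge lie in that cube.

For each $j$-island $I$ of $S_j$, with $j<J$, choose by a fixed rule a vertex of a plaquette of $I$. Let $Q(I)$ be the cube of radius $3r_j$ centered there, and give it level $j$. The plaquettes of $I$ lie in the interior of $Q(I)$, and every point of $Q(I)$ is within $4r_j$ of $I$. Hence these cubes form a sparse family $\mc Q(S)$ that avoids every plaquette of $S_J$.

\begin{lemma}\label{lem:cluster}
In the union of two sparse families, a cluster made of cubes of level at most $j$ has diameter at most $13r_j$.
\end{lemma}
\begin{proof}
By induction, the clusters formed by the cubes of level less than $j$ have diameter less than $r_j/9$. Join two cubes of level $j$ if they are within $r_j/9$ of each other. The level $j$ cubes of a given cluster then form a connected graph. A connected triple would include two cubes of the same family at distance less than $7r_j$, which is impossible. So there are at most two such cubes, and the diameter is at most $12r_j+3r_j/9$.
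\end{proof}

\begin{lemma}\label{lem:erase}
Let $\tau$ be a $\Gamma$-valued configuration with $\supp\tau\subseteq S$.
\begin{enumerate}
\item[(a)] On $\T$, there is $\tau'$, equal to $\tau$ on the edges not covered by $\mc Q(S)$, with $\tau'_p=\tau_p$ for $p\in S_J$ and $\tau'_p=1$ for all other $p$.
\item[(b)] Suppose instead that $\tau$ is defined on a cube of radius $r_{J+1}$ in $\Z^d$, and that $S_J=\varnothing$. There is $\tau'$, equal to $\tau$ on the uncovered edges, that is flat on the concentric cube of half the radius.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the levels in increasing order. Suppose that the support of the current configuration is contained in $S_j$, and let $I$ be a $j$-island of $S_j$. The boundary of $Q(I)$ contains no plaquette of $S_j$. By (T1), the configuration there has the form $h_xh_{x'}^{-1}$. Extend $h$ arbitrarily to the vertices of $Q(I)$, and use the same formula on all edges of $Q(I)$. This makes $Q(I)$ flat. It changes only covered edges, and it does not affect plaquettes outside $Q(I)$. After this is done for all $j$-islands, the support is contained in $S_{j+1}$. This proves (a).

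For (b), at level $j$ treat only the cubes $Q(I)$ that lie in the current domain, and then reduce the radius of the domain by $6r_j$. Every island with a plaquette in the smaller domain has been treated. The total reduction is less than $r_J$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $S$ be a random subset of a fixed set of at most $r_{J+1}^{5d}$ plaquettes. Suppose that $\p(P\subseteq S)\leq\epsilon^{|P|}$ for all $P$, where $\epsilon$ is small enough. Put $\epsilon_j:=(C\epsilon)^{2^{\lfloor j/3\rfloor}}$. Then $\p(S_J\neq\varnothing)\leq\epsilon_J$. Moreover, the probability that a level $j$ cube of $\mc Q(S)$ comes within $100r_j$ of a given point is at most $\epsilon_j$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:perfect}, on the first event $S$ contains a nonempty $J$-perfect set. On the second, it contains a nonempty $j$-perfect set inside the ball of radius $r_{j+1}$ about the point. Apply Lemma \ref{lem:count} and a union bound.
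\end{proof}

\section{Construction of the weight}\label{sec:weight}

In this section and the next, $c$ is stable and inner. There is $\delta\in(0,\Delta_*/2]$ such that
\begin{equation}\label{eq:gap}
\Delta(c_1)+\dots+\Delta(c_k)\geq\Delta(c)+\delta(k-1)
\end{equation}
whenever all $c_i\neq1$ and $c_1\cdots c_k$ is conjugate to $c$ or $c^{-1}$. Indeed, this is automatic for $k\geq2\Delta(c)/\Delta_*$, and stability handles the finitely many other cases.

\begin{defn}
A $\Gamma$-valued configuration $\zeta$ of a slice is \emph{clean at} $(w,w')\in W\times W'$ if there are a sparse family of squares avoiding $w$ and $w'$, and a configuration $\zeta'$ equal to $\zeta$ on the uncovered edges, such that $\supp\zeta'=\{w,w'\}$, $\zeta'_w$ is conjugate to $c$, and $\zeta'_{w'}$ is conjugate to $c^{-1}$.
\end{defn}

This property is gauge invariant. We detect flux in a slice by means of circuits. These will always lie in a small part of the slice, which we identify with a part of $\Z^2$.

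\begin{lemma}\label{lem:circuit}
Consider the union of two sparse families of squares, and let $V$ be a lattice square of side at most $\ell$. There is a simple circuit of uncovered edges that encloses $V$ and lies in the union of $V$ with the clusters that meet $V$.
\end{lemma}
\begin{proof}
Call two plaquettes adjacent if they share an edge. Among the plaquettes that lie in $V$ or in one of the squares, let $U$ be the connected component containing $V$. Add to $U$ the bounded components of its complement. The resulting set and its complement are both connected, so its boundary is a simple circuit by planar duality. On the outer side of each edge of this circuit is a plaquette that is adjacent to $U$ but not in $U$. This plaquette lies in none of the squares, so the edge is uncovered.
\end{proof}

\begin{lemma}\label{lem:position}
If $\zeta$ is clean at both $(w,w')$ and $(\tilde w,\tilde w')$, then $w=\tilde w$.
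\end{lemma}
\begin{proof}
Suppose that $D:=|w-\tilde w|\geq1$. We have $D\leq\ell/4$, so $w'$ and $\tilde w'$ are more than $D$ from $w$. Consider the squares of the two families that come within distance $D$ of $w$. Each is within $2D$ of both $w$ and $\tilde w$, so its level satisfies $100r_j\leq2D$. By Lemma \ref{lem:cluster}, the clusters formed by these squares have diameter less than $D/3$. Those that touch $w$ stay within distance $1/2+D/3<D$ of its center, so they are also clusters of the full union.

Lemma \ref{lem:circuit} now gives a circuit, uncovered by both families, that encloses $w$ but none of $\tilde w,w',\tilde w'$. By (T2), the product of $\zeta$ around it is conjugate to $c$ according to the first description of $\zeta$, and equals $1$ according to the second. This is a contradiction.
\end{proof}

\begin{defn}\label{def:weight}
Put $X(\zeta):=w$ if $\zeta$ is clean at $(w,w')$ for some $w'$, and $X(\zeta):=*$ if there is no such pair. Let $\mc A$ be the set of configurations that are clean at $((0,0),(\ell,0))$. Let $D_{\mc A}(\zeta)$ be the least number of edges on which $\zeta$ differs from an element of $\mc A$. Define
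\[ f(\zeta):=\exp\Big(-\beta\,(2\Delta(c)+\delta)\min\big\{D_{\mc A}(\zeta)/J,\,1\big\}\Big),\qquad F(\sigma):=\prod_yf(\bs^y). \]
The slice $y$ is \emph{admissible} if $D_{\mc A}(\bs^y)<J$.
\end{defn}

The weight $F$ is gauge invariant, and it has property (1) of Proposition \ref{prop:main}. The next lemma shows that the flux of an admissible slice survives the removal of islands.

\begin{lemma}\label{lem:flux}
Let $J$ be large, let $S:=\supp\sigma$, and let $K^y$ be the set of plaquettes of $S_J$ that lie in the slice $y$. If this slice is admissible, then $|K^y|\geq2$ and
\[ \sum_{p\in K^y}\Delta(\bs_p)\geq2\Delta(c)+\delta(|K^y|-2). \]
If also $|K^y|=2$, then $K^y=\{w,w'\}$ and $\bs^y$ is clean at $(w,w')$, with $\bs^y_w$ conjugate to $c$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:erase}(a) to $\bs$ to obtain $\tau'$. The cubes of $\mc Q(S)$ cut the slice in a sparse family of squares that avoids $K^y$, and $\tau'=\bs$ on the edges of the slice that these squares do not cover. Choose $\zeta\in\mc A$ differing from $\bs^y$ on fewer than $J$ edges. It comes with a second sparse family.

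Apply Lemma \ref{lem:circuit} to the squares of radius $2ir_J$ about the origin, for $1\leq i\leq J$. Clusters have diameter less than $r_J$. So the $J$ circuits are disjoint, and they enclose only plaquettes of $W$ once $(2J+1)r_J\leq\ell/8$. On at least one of them, $\tau'=\bs^y=\zeta$. The product of $\tau'$ around this circuit is therefore conjugate to $c$. By (T2) and \eqref{eq:gap}, the circuit encloses $k\geq1$ plaquettes of $K^y$, of total cost at least $\Delta(c)+\delta(k-1)$. If $k=1$, then the flux of that plaquette is conjugate to $c$.

The same argument applies around $(\ell,0)$, with $W'$ and $c^{-1}$. Each remaining plaquette of $K^y$ costs at least $\Delta_*\geq\delta$. This proves the inequality. If $|K^y|=2$, then $\tau'$ and the first family show that the slice is clean.
\end{proof}

\section{Probability bounds}\label{sec:bounds}

Property (2) of Proposition \ref{prop:main} follows from the next two estimates.

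\begin{prop}\label{prop:upper}
For all large $\beta$, every $v\in\Z^2$, and all $J$ large in terms of $v$,
\[ \nu(F;\text{no column is $v$-good})\leq\exp\big(-\beta n(2\Delta(c)+2^{1-d}\delta)\big). \]
\end{prop}

\begin{prop}\label{prop:lower}
Let $\eta\in(0,1)$. For all $\beta$ and $J$ large in terms of $\eta$,
\[ \nu(F)\geq\exp\big(-\beta n(2\Delta(c)+C\eta)\big). \]
\end{prop}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $K:=(\supp\sigma)_J$, and let $Y$ be the set of slices that are not admissible. Let $P$ consist of $K$ and of all frustrated plaquettes within distance $1$ of $K+(v,0)$. In each admissible slice $y$, mark two plaquettes of $K^y$. Call the unmarked plaquettes of $P$ \emph{extra}, and let $m$ be $|Y|$ plus the number of extra plaquettes. Then $|P|\leq2n+m$. By Lemma \ref{lem:flux},
\begin{equation}\label{eq:excess}
\sum_{p\in P}\Delta(\bs_p)+(2\Delta(c)+\delta)|Y|\geq2\Delta(c)n+\delta m .
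\end{equation}

We claim that a column with no extra plaquette and no slice in $Y$ is $v$-good. Each of its slices has $K^y=\{w_y,w'_y\}$ and is clean at $(w_y,w'_y)$. The column contains no other plaquette of $K$. Since $K$ is the support of the configuration $\tau'$ of Lemma \ref{lem:erase}(a), fact (T3) shows that $w_y$ is the same in neighboring slices of the column. Call this common value $w$. If $t$ denotes the column, then every frustrated plaquette of the cube $(w+v,t)+[0,1]^d$ belongs to $P$, and so is marked. For large $J$ we have $w+v\notin W'$, so such a plaquette is the plaquette $w$ of one of the slices. Those plaquettes all have flux conjugate to $c$. The claim follows.

A plaquette or a slice lies in at most $2^{d-2}$ columns. So if no column is $v$-good, then $m\geq2^{2-d}n$.

We now sum over $Y$, $P$ and $(\bs_p)_{p\in P}$. There are at most $2^n$ choices for $Y$. By Lemmas \ref{lem:perfect} and \ref{lem:count}, there are at most $C^k$ choices for $K$ of size $k$, and then at most $C^k$ choices for $P$. Thus there are at most $C^{n+m}$ choices in all for a given $m$. We have $F\leq e^{-\beta(2\Delta(c)+\delta)|Y|}$. By Lemma \ref{lem:cost} and \eqref{eq:excess},
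\[ \nu(F;\text{no column is $v$-good})\leq\sum_{m\geq2^{2-d}n}\beta^{C(n+m)}e^{-\beta(2\Delta(c)n+\delta m)} . \]
For large $\beta$ we have $\beta^{C(n+m)}\leq e^{\beta\delta m/4}$ throughout this range, and the result follows.
\end{proof}

\subsection{The lower bound}

Fix $g\in G$ that commutes with $G_0$ and has $\bar g=c$. For an antisymmetric real function $u$ on oriented edges, let $\dd u(p)$ be its sum around $p$. From now on, $u$ equals $1$ on the edges
\[ (a,0,y)\to(a,1,y),\qquad1\leq a\leq\ell,\quad|y|\leq L/2-\ell, \]
and vanishes on all other positively oriented edges. Let $\Sigma:=\{p:\dd u(p)\neq0\}$. In each slice with $|y|\leq L/2-\ell$, the set $\Sigma$ contains the plaquette $(0,0)$, where $\dd u=1$, and the plaquette $(\ell,0)$, where $\dd u=-1$. It has $O(\ell L^{d-3})=o(n)$ further plaquettes. In particular $|\Sigma|\leq3n$.

Multiplying a configuration by $g^u$ creates two sheets. However, $s(g)$ may exceed $\Delta(c)$. For $\mathrm{O}(3)$ in its defining representation, these numbers are $6$ and $2$. We correct this by spreading the difference of the fluxes over many plaquettes, as in the thick vortices of \cite{MP}. For finite groups the next lemma holds with $\alpha=1$.

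\begin{lemma}\label{lem:spread}
There are $R=R(\eta)$ and a configuration $\alpha$ on $[-R,R]^d$, with values in a one parameter subgroup of $G_0$, with the following properties. It equals $1$ on boundary edges and on edges in the directions $3,\dots,d$. For large $J$, the configuration $(\alpha_eg^{u_e})$ has action at most $(\Delta(c)+\eta)(2R+1)^{d-2}$ on $[-R,R]^d$.
\end{lemma}
\begin{proof}
The exponential map of $G_0$ is onto, so $s(g\exp\xi)=\Delta(c)$ for some $\xi$ in the Lie algebra. Take a finitely supported real function $b$ on the edges of $\Z^2$ such that $\dd b=1$ at the plaquette $(0,0)$, $\dd b=-1/M$ at $M$ other plaquettes, and $\dd b=0$ elsewhere. One can take the average of the signed indicators of the edges crossed by $M$ dual paths starting at $(0,0)$.

Put $\alpha_e:=\exp(b_e\xi)$ in each slice with $|y|<R$, and $\alpha_e:=1$ on all other edges. Each of these slices has action $\Delta(c)+Ms(\exp(-\xi/M))\leq\Delta(c)+C/M$. At most $C_MR^{d-3}$ other plaquettes have nonzero action. Choose first $M$ and then $R$ large.
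\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
\emph{Step 1: a set of typical configurations.}
A \emph{cell} is a translate of $[-R,R]^d$ that is centered at $(0,0,y)$ or $(\ell,0,y)$ with $y\in(2R+1)\Z^{d-2}$, and that lies in the region $|y|\leq L/2-\ell$. Cells are disjoint, and there are at most $2n/(2R+1)^{d-2}$ of them. They contain all but $o(n)$ plaquettes of $\Sigma$.

Let $S:=\supp\sigma$. A cell is \emph{usable} if it meets no cube of $\mc Q(S)$ and $s(\sigma_p)\leq\beta^{-1/2}$ for all its plaquettes. For $p\in\Sigma$, put $m_p:=r_{j+1}$, where $j$ is the largest level for which some level $j$ cube of $\mc Q(S)$ is less than $100r_j$ from $p$. Put $m_p:=0$ if there is no such level. Let $\mc D$ be the union of the closed balls of radius $m_p$ about the plaquettes $p\in\Sigma$ with $m_p>0$.

Call $\sigma$ \emph{typical} if $S_J=\varnothing$, $\sum_pm_p^d\leq\eta n$, and at most a fraction $\eta$ of the cells are not usable. By Lemmas \ref{lem:cost} and \ref{lem:rare},
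\[ \nu(m_p^d)\leq\sum_{j\geq0}r_{j+1}^d(C\varepsilon)^{2^{\lfloor j/3\rfloor}},\qquad
\nu(\text{a given cell is not usable})\leq C_R\big(\varepsilon+\beta^Ce^{-\sqrt\beta}\big). \]
These quantities and $\nu(S_J\neq\varnothing)$ tend to zero as $\beta\to\infty$, uniformly in $J$. By Markov's inequality, $\sigma$ is typical with probability at least $1/2$. For typical $\sigma$, the set $\mc D$ contains at most $C\eta n$ plaquettes and meets at most $C\eta n$ slices.

Call a plaquette \emph{exceptional} if it belongs to $\Sigma$ or is contained in $\mc D$. Classify typical configurations by the vector $(m_p)$, the set of frustrated exceptional plaquettes, and the set of usable cells. Since $\sum_pm_p\leq n$ and $|\Sigma|\leq3n$, there are at most $e^{Cn}$ classes. Fix a class $\mc E$ with $\nu(\mc E)\geq e^{-Cn}$. For each support $S$ that occurs in $\mc E$, define the gauge invariant events
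\[ \mc E_S:=\mc E\cap\{\supp\sigma=S\},\qquad
\mc E'_S:=\{\supp\sigma\text{ and $S$ agree off the exceptional plaquettes}\}. \]
These sets $S$ all agree on the exceptional plaquettes, so the events $\mc E'_S$ are disjoint.

\medskip
\emph{Step 2: moving $u$ away from the islands.}
Fix such an $S$. Consider a cluster of $\mc Q(S)$ that is not contained in $\mc D$, and a cube in it of the highest level $j$. This cube is at least $100r_j$ from $\Sigma$. Otherwise, by Lemma \ref{lem:cluster}, the whole cluster would be within $113r_j\leq m_p$ of some $p\in\Sigma$. So the bounding box of the cluster contains no plaquette of $\Sigma$. By (T1), on this box $u$ is the gradient of an integer function $\vartheta$, which we take to be $0$ if $u$ vanishes there. Restrict $\vartheta$ to the vertices of the cluster and extend it by zero.

Subtract the gradients of all these functions from $u$, and call the result $u^S$. Then $\dd u^S=\dd u$, and $u^S=u$ on usable cells. Also, $u^S$ vanishes on the edges of every cluster not contained in $\mc D$. Its support is within distance $r_J$ of that of $u$. Hence every plaquette with an edge in this support lies in the cube $\Omega:=[-L/2+1,L/2-1]^d$.

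Let $\forest$ be a maximal forest in the graph of uncovered edges of $\Omega$, and put
\[ \mc E^1_S:=\mc E_S\cap\{\bs=1\text{ on }\forest\}. \]
For $\sigma\in\mc E_S^1$, Lemma \ref{lem:erase}(a) gives a flat $\tau'$ that equals $\bs$ on the uncovered edges. By (T1), its product around every loop in $\Omega$ is trivial. So $\bs=\tau'=1$ on all uncovered edges of $\Omega$.

\medskip
\emph{Step 3: inserting the sheets.}
We define two bijections of the configuration space, by their effect on positively oriented edges. Place a translate of $\alpha$ in each usable cell centered at $(0,0,y)$, and a translate of $(\alpha_e^{-1})$ in each usable cell centered at $(\ell,0,y)$. Denote all of these by $\alpha$. In each usable cell, fix a rooted spanning tree made of boundary edges and edges in the directions $3,\dots,d$. Let $h_x$ be the product of $\sigma$ along the tree from the root to $x$. The map $T_1$ replaces $\sigma_{xx'}$ by
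\[ \sigma_{xx'}\,h_{x'}^{-1}\alpha_{xx'}h_{x'} \]
on the edges of the usable cells. It fixes the tree edges. Given those edges, it acts on each other edge by a right translation. So $T_1$ preserves Haar measure, and it does not change $\bs$. The map $T_2$ replaces $\sigma_e$ by $\sigma_eg^{u^S_e}$, and it also preserves Haar measure.

Let $\sigma\in\mc E_S^1$ and $\sigma':=T_2T_1\sigma$. Let $p$ be a plaquette not contained in $\mc D$. If $u^S\neq0$ on some edge of $p$, then $p$ lies in $\Omega$ and in no cube of $\mc Q(S)$. Its edges are then uncovered, so their values lie in $G_0$ and commute with $g$. Thus in every case
\begin{equation}\label{eq:insert}
\sigma'_p=(T_1\sigma)_p\,g^{\dd u(p)},\qquad\text{and likewise}\qquad(\tau'c^{u^S})_p=c^{\dd u(p)} .
\end{equation}
We draw three conclusions.

First, $\sigma'\in\mc E'_S$, and $\bs'=c^{u^S}$ on $\forest$.

Second, consider a slice with $|y|\leq L/2-\ell$ that does not meet $\mc D$. The family $\mc Q(S)$ avoids its two plaquettes in $\Sigma$, and $\bs'=\tau'c^{u^S}$ on uncovered edges. By \eqref{eq:insert}, the restriction of $\bs'$ to this slice belongs to $\mc A$. There are at most $C\eta n$ other slices, so $F(\sigma')\geq e^{-C\eta\beta n}$.

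Third, we bound the action. In a usable cell, $h$ takes values in $G_0$, so
\[ (h\cdot\sigma')_e=(h\cdot\sigma)_e\,\alpha_eg^{u_e}. \]
Each $(h\cdot\sigma)_e$ is the product of $\sigma$ around a fixed loop in the cell, so $s((h\cdot\sigma)_e)\leq C_R\beta^{-1/2}$ by (T1). The plaquette variables of $(\alpha_eg^{u_e})$ are those of Lemma \ref{lem:spread}, or their inverses. Hence for large $\beta$, the action of $\sigma'$ in the cell is at most $(\Delta(c)+2\eta)(2R+1)^{d-2}$. A plaquette that lies in no usable cell is unchanged by $T_1$. By \eqref{eq:insert}, it is also unchanged by $T_2$ unless it is exceptional. At most $C\eta n$ exceptional plaquettes lie in no usable cell. Since $s$ is bounded and nonnegative,
\[ H(\sigma')\leq H(\sigma)+(2\Delta(c)+C\eta)n . \]

\medskip
\emph{Step 4: summation.}
Put $A:=\exp(-\beta n(2\Delta(c)+C\eta))$. By Step 3 and two applications of Lemma \ref{lem:forest},
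\[ \nu(F;\mc E'_S)=|\Gamma|^{|\forest|}\,\nu\big(F;\mc E'_S\cap\{\bs=c^{u^S}\text{ on }\forest\}\big)
\geq|\Gamma|^{|\forest|}A\,\nu(\mc E_S^1)=A\,\nu(\mc E_S). \]
Summing over $S$ gives $\nu(F)\geq Ae^{-Cn}$. For large $\beta$ we have $e^{-Cn}\geq e^{-\eta\beta n}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $X$ and $F$ from Definition \ref{def:weight}. Choose $\eta$ so that $C\eta\leq2^{-d}\delta$ in Proposition \ref{prop:lower}. Together with Proposition \ref{prop:upper}, this gives property (2) with $\kappa_0=2^{-d}\delta$.
\end{proof}

\section{Uniqueness of the periodic Gibbs measure}\label{sec:unique}

In this section $G$ is finite, so that $\bs=\sigma$. We first transfer Lemma \ref{lem:cost} to infinite volume.

\begin{lemma}\label{lem:transfer}
If $\mu$ is a periodic Gibbs measure and $\beta\geq2$, then $\mu(P\subseteq\supp\sigma)\leq2\varepsilon^{|P|}$ for every finite $P$.
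\end{lemma}
\begin{proof}
In a cube of side $N$, choose $k$ disjoint translates of $P$ by periods of $\mu$, with $k$ of order $N^d$. Let $Z$ be the number of these that are contained in $\supp\sigma$. Regard the cube also as a part of a larger torus. Changing the boundary condition changes the conditional density on the cube by a factor of at most $e^{C\beta N^{d-1}}$. Expand $2^Z$ as a sum over subsets of the translates. Jensen's inequality and Lemma \ref{lem:cost} give
\[ 2^{k\mu(P\subseteq\supp\sigma)}\leq\mu(2^Z)\leq e^{C\beta N^{d-1}}\nu(2^Z)\leq e^{C\beta N^{d-1}}(1+\varepsilon^{|P|})^k . \]
Take logarithms, divide by $k$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Any subsequential limit of the torus measures is a translation invariant Gibbs measure. Now let $\mu,\mu'$ be periodic Gibbs measures. Both are gauge invariant. So it suffices to show that $\mu(\varphi)=\mu'(\varphi)$ for every gauge invariant $\varphi\geq0$ that depends only on the edges of some cube $V$.

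Let $(\sigma,\sigma')$ have law $\p:=\mu\otimes\mu'$. Let $\Omega$ and $\Omega'$ be the cubes of radii $r_{J+1}$ and $r_{J+1}/2$ about the origin. Let $\mc S$ be the set of plaquettes of $\Omega$ that are frustrated in $\sigma$ or in $\sigma'$. Lemma \ref{lem:transfer} gives $\p(P\subseteq\mc S)\leq(8\varepsilon)^{|P|}$. So for large $\beta$, Lemma \ref{lem:rare} shows that $\p(\mc S_J\neq\varnothing)\to0$ as $J\to\infty$.

Fix $S$ with $S_J=\varnothing$. Let $\forest$ be a maximal forest in the graph of edges of $\Omega'$ not covered by $\mc Q(S)$, and let
\[ E:=\{\mc S=S,\text{ and }\sigma=\sigma'=1\text{ on }\forest\}. \]
By Lemma \ref{lem:erase}(b) and (T1), on $E$ both configurations equal $1$ on all uncovered edges of $\Omega'$. For large $J$, the clusters that meet $V$ lie in $\Omega'$. Let $U$ be the set of edges covered by the cubes of these clusters, and consider the involution that exchanges $\sigma$ and $\sigma'$ on $U$.

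A plaquette with an edge in $U$ lies in one of these clusters. Each of its edges is therefore in $U$ or uncovered. So on $E$, the involution exchanges $\sigma_p$ and $\sigma'_p$ for such plaquettes, and it leaves all others unchanged. It thus maps $E$ to itself and preserves the sum of the two actions. Since $U$ is finite, the Gibbs property shows that it preserves $\p$ restricted to $E$. Each edge of $V$ is also in $U$ or uncovered, so on $E$ the involution exchanges $\varphi(\sigma)$ and $\varphi(\sigma')$. Hence $\p(\varphi(\sigma);E)=\p(\varphi(\sigma');E)$.

By Lemma \ref{lem:forest}, applied to each of the two configurations, the same identity holds with $\{\mc S=S\}$ in place of $E$. Summing over $S$ gives
\[ |\mu(\varphi)-\mu'(\varphi)|\leq\|\varphi\|_\infty\,\p(\mc S_J\neq\varnothing), \]
and we let $J\to\infty$.
\end{proof}

\appendix

\section{Counting perfect sets}\label{app:count}

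\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $K$ be $j$-perfect with $k\geq1$ elements, and put $m:=\lfloor j/3\rfloor$. For $p\in K$ and $i<j$, the elements of $K$ within $r_i/2$ of $p$ do not form an $i$-island. So there is $p'\in K$ with
\begin{equation}\label{eq:partner}
r_i/2<\dist(p,p')\leq2r_{i+1}.
\end{equation}
For $0\leq i\leq m$, let $K^{(i)}$ be a largest subset of $K$ whose elements are more than $r_{3i}$ apart. Every element of $K$ is within $r_{3i}$ of $K^{(i)}$. For $i<m$, add to each element of $K^{(i+1)}$ a partner given by \eqref{eq:partner} at level $3i+1$. The resulting plaquettes are more than $r_{3i}$ apart, so $|K^{(i)}|\geq2|K^{(i+1)}|$. Hence $|K^{(i)}|\leq2^{-i}k$, and in particular $k\geq2^m$.

We count the sets $K$ by choosing $K^{(m)},\dots,K^{(0)},K$ in turn. There are at most $(r_{j+1}^{5d}+1)^{2^{-m}k}\leq C^k$ choices for $K^{(m)}$. Given $K^{(i)}$, put $a:=2^{1-i}k$. The set $K^{(i-1)}$ has at most $a$ elements, chosen among at most $Cr_{3i}^da$ plaquettes. Since $\sum_{l\leq a}\binom Nl\leq(eN/a)^a$ for $a\leq N$, there are at most $(Cr_{3i}^d)^{2^{1-i}k}$ choices. The product of these bounds over $i\geq1$ is at most $C^k$. Finally, $K^{(0)}$ determines a set of at most $Ck$ plaquettes that contains $K$.
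\end{proof}

\section{Unstable fluxes}\label{app:sharp}

\begin{prop}
Let $G$ be finite, and suppose that $c=c_1\cdots c_k$ with $\sum_i\Delta(c_i)<\Delta(c)$. Then the conclusion of Theorem \ref{thm:sheet} is false for $c$.
\end{prop}
\begin{proof}
Suppose that all plaquettes of $[-R,R]^d$ are correct. By (T1), a gauge transformation makes all edges of this cube in the directions $3,\dots,d$ equal to $1$, and then all its slices are equal. A further gauge transformation, independent of $y$, sets to $1$ the edges in direction $1$ and the edges with $z_1=-R$. After a global conjugation, the configuration equals $c$ on the edges $(a,0,y)\to(a,1,y)$ with $a\geq1$, and equals $1$ elsewhere in the cube.

Replace $c$ by $c_1\cdots c_a$ on these edges, for $1\leq a<k$ and $|y|<R$. The action falls by at least
\[ \Big(\Delta(c)-\sum_i\Delta(c_i)\Big)(2R-1)^{d-2}-C_kR^{d-3}, \]
which is at least $1$ for a suitable fixed $R$. So under every Gibbs measure, the probability that all plaquettes of the cube are correct is at most $C_Re^{-\beta}$. The conclusion of Theorem \ref{thm:sheet} would make this probability tend to $1$ as $\beta\to\infty$.
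\end{proof}

\end{document}
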